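# Weak equivalence of directed acyclic graphs and complete learning from small conditioning sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Constraint-based methods learn a directed acyclic graph (DAG) from tests of conditional independence, and these tests are unreliable when the conditioning set is large. If we only condition on sets from a collection $\mathcal C$, for instance the sets of at most $k$ variables, the DAG is determined up to a relation which is coarser than Markov equivalence. Existing algorithms find some of the causal relations shared by such a weak equivalence class. It has been an open problem to find all of them efficiently.

We solve this problem for every $\mathcal C$ which is closed under taking subsets. Each maximal DAG of a class contains a DAG of the same class with a least ancestor relation, and a local rule identifies it. This leads to a sound and complete algorithm which is polynomial in the number of variables and in $|\mathcal C|$. In particular, it computes the $k$-essential graph of Kocaoglu (2023). Without closure under subsets, deciding whether an ancestor relation is shared by a class is coNP-complete, even when the conditioning sets have bounded size.

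## 1 Introduction

A DAG represents conditional independences through $d$-separation, and two DAGs with the same $d$-separations are *Markov equivalent*. Markov equivalence classes are well understood. They have a simple graphical description (Verma and Pearl, 1990; Andersson et al., 1997), and one can recover every edge orientation which is common to a class (Meek, 1995). However, learning the class may require tests with large conditioning sets, and these have little power. It is therefore natural to ask exactly which causal statements follow from tests with small conditioning sets.

Spirtes (2001) showed that the FCI algorithm remains sound when the size of its conditioning sets is bounded. Textor et al. (2015) studied the DAGs that agree with a given set of marginal independences. Wienöbst and Liśkiewicz (2020) allowed conditioning sets of size at most $k$ and proved that the edge-maximal compatible DAGs form a Markov equivalence class. Their result tells us which edges may be present, but not which edges or directed paths must be present. Kocaoglu (2023) introduced the *$k$-essential graph*, which records the ancestor relations that are possible for each pair of nodes not separated by $k$ or fewer nodes. The accompanying $k$-PC algorithm is sound for this graph, and the problem of learning it completely was left open. Lee et al. (2025) gave a sound algorithm for general collections of conditioning sets containing the empty set. Complete answers can be obtained with a satisfiability solver (Hyttinen et al., 2013), at a cost which may be exponential. To our knowledge, no complete polynomial-time algorithm has been given for any $k\geq 1$.

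Mogensen (2023) studied restricted conditioning sets in local independence graphs, under the name *weak equivalence*. The central idea of that work is to characterize the edges that can be added to a graph one conditioning set at a time. In this paper, we carry this idea over to DAGs and use it to solve the completeness problem. When the collection is closed under subsets, we obtain graphical criteria for possible and necessary ancestors and for possible and necessary edges. They can be checked in polynomial time. We also adapt the hardness construction of Mogensen (2023) to show that no such algorithm exists for general collections, unless P = NP.

Section 2 contains definitions and an example. Section 3 proves the hardness result, which motivates the restriction used afterwards. Section 4 describes the maximal elements of a class, and Section 5 proves the main structural result on least ancestor relations. In Section 6, we use it to determine what all elements of a class have in common. Sections 7 and 8 treat algorithms and learning, and Section 9 is a discussion.

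## 2 Conditional independence and graphs

### 2.1 Graphs

We consider DAGs on a node set $V$ of size $n$. The parents, ancestors, and descendants of $\alpha$ in $\mathcal D$ are denoted by $\mathrm{pa}_{\mathcal D}(\alpha)$, $\mathrm{an}_{\mathcal D}(\alpha)$, and $\mathrm{de}_{\mathcal D}(\alpha)$. A node is its own ancestor and its own descendant. A set is *ancestral* if it contains the parents of each of its nodes. A *sink* is a node without children. We write $\mathcal D\subseteq\mathcal E$ for inclusion of edge sets, and $\mathcal D+e$ and $\mathcal D-e$ for adding and removing an edge.

A *walk* may repeat nodes and edges, and it may consist of a single node. An occurrence of a node is a *collider* if it lies between two edges of the walk which both point to it. A walk is *open given $C$* if all colliders are in $C$ and all other occurrences, including the endpoints, are outside $C$. We write $\alpha\sim_C\beta$ if there is such a walk between $\alpha$ and $\beta$. For distinct $\alpha,\beta\notin C$, this is the usual $d$-connection (see Shachter, 1998). We define

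$$N_C(\alpha)=\{\gamma:\gamma\sim_C\alpha\},\qquad N_C(A)=\bigcup_{\alpha\in A}N_C(\alpha).$$

Thus $\alpha\in N_C(\alpha)$ if $\alpha\notin C$, and $N_C(\alpha)=\emptyset$ if $\alpha\in C$. We will use the following form of the local Markov property:

$$\mathrm{pa}(\alpha)\subseteq C\ \text{ and }\ (C\cup\{\beta\})\cap\mathrm{de}(\alpha)=\emptyset\quad\Longrightarrow\quad\alpha\not\sim_C\beta.\tag{1}$$

Indeed, an open walk would have to leave $\alpha$ through a child and then follow directed edges until it meets a collider or ends at $\beta$.

### 2.2 Markov equivalence

A *v-structure* is a triple $\alpha\to\gamma\leftarrow\beta$ with $\alpha$ and $\beta$ nonadjacent. An edge $\gamma\to\delta$ is *covered* if $\mathrm{pa}(\delta)=\mathrm{pa}(\gamma)\cup\{\gamma\}$. We use four known results.

**(M1)** Two DAGs are Markov equivalent if and only if they have the same adjacencies and v-structures (Verma and Pearl, 1990).

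**(M2)** Reversing a covered edge gives a Markov equivalent DAG. Any two Markov equivalent DAGs are connected by a sequence of such reversals, in which each edge on which they differ is reversed once and no other edge is reversed (Chickering, 1995).

**(M3)** The *CPDAG* of a Markov equivalence class has a directed edge where all its DAGs agree and an undirected edge elsewhere. It has no cycle which contains a directed edge and traverses all of its directed edges forwards. The connected components of its undirected part, the *chain components*, are chordal, and nodes in the same component have the same parents in the CPDAG. The class consists of the DAGs obtained by orienting each component without directed cycles or v-structures (Andersson et al., 1997). The CPDAG is computable in polynomial time from the adjacencies and v-structures (Meek, 1995).

**(M4)** A chordal graph on $r\geq1$ nodes has at most $r$ maximal cliques, and they can be listed in polynomial time. A minimal set separating two nonadjacent nodes is a clique. For any ordered clique, maximum cardinality search finds an orientation without directed cycles or v-structures which has a topological order beginning with that ordered clique (Tarjan and Yannakakis, 1984; Blair and Peyton, 1993).

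### 2.3 Weak equivalence

The next definition is the DAG version of the homogeneous weak equivalence of Mogensen (2023).

**Definition 2.1 (Weak equivalence).** Let $\mathcal C$ be a nonempty collection of subsets of $V$. Two DAGs are *$\mathcal C$-equivalent* if they have the same relation $\sim_C$ for every $C\in\mathcal C$. We write $[\mathcal D]_{\mathcal C}$ for the class of $\mathcal D$ and call its elements *members*. The collection $\mathcal C$ is *hereditary* if it is closed under taking subsets.

The collection $\mathcal C_k=\{C:|C|\leq k\}$ is hereditary, and $\mathcal C_k$-equivalence is the $k$-Markov equivalence of Kocaoglu (2023). Other hereditary collections arise if we bound the number of joint states of the conditioning variables, or if we never condition on certain variables.

Adding edges cannot destroy an open walk, and this gives the following.

**Proposition 2.2.** *If $\mathcal D_1\subseteq\mathcal D_2\subseteq\mathcal D_3$ and both $\mathcal D_1$ and $\mathcal D_3$ are members of a class, then so is $\mathcal D_2$.*

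**Definition 2.3 (Essential graph).** Distinct nodes $\alpha$ and $\beta$ are *inseparable* if $\alpha\sim_C\beta$ for every $C\in\mathcal C$ containing neither of them. In a given member, an inseparable pair has *type* $\alpha\to\beta$ if $\alpha\in\mathrm{an}(\beta)$, type $\alpha\leftarrow\beta$ if $\beta\in\mathrm{an}(\alpha)$, and type $\alpha\leftrightarrow\beta$ otherwise. The *essential graph* of the class lists, for each inseparable pair, the types that occur in some member.

For $\mathcal C_k$, this is the $k$-essential graph of Kocaoglu (2023), who encodes the lists by edge marks.

**Example 2.4.** Let $\mathcal D$ have the edges

$$1\to4,\quad 2\to4,\quad 1\to5,\quad 2\to5,\quad 3\to5,\quad 4\to5.$$

The class $[\mathcal D]_{\mathcal C_1}$ consists of $\mathcal D$ and the three graphs obtained by removing one of $1\to5$, $2\to5$, and $4\to5$. The class $[\mathcal D]_{\mathcal C_2}$ contains only $\mathcal D$. Both claims can be checked using Lemma 4.2 and Theorem 4.5.

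The only maximal member is $\mathcal D$ in both cases. Yet $4$ must be a cause of $5$ when $k=2$, and need not be when $k=1$. Replacing $4\to5$ by $4\leftrightarrow5$ gives an ancestral graph (Richardson and Spirtes, 2002) which is Markov equivalent with $\mathcal D$. Therefore, no orientation rule which is valid for all ancestral graphs can make this distinction.

## 3 Hardness under general collections

We first consider a collection which is given as an arbitrary list of sets.

**Decision problem 3.1 (Necessary ancestor).** Given $\mathcal D$, $\mathcal C$, and nodes $\alpha,\beta$, is $\alpha$ an ancestor of $\beta$ in every member of $[\mathcal D]_{\mathcal C}$?

**Decision problem 3.2 (Possible edge).** Given $\mathcal D$, $\mathcal C$, and nodes $\alpha,\beta$, is $\alpha\to\beta$ an edge of some member of $[\mathcal D]_{\mathcal C}$?

**Theorem 3.3.** *Decision problem 3.1 is coNP-complete and Decision problem 3.2 is NP-complete. This holds even if $\emptyset\in\mathcal C$, every set in $\mathcal C$ has at most $52$ elements, and $\alpha$ and $\beta$ are inseparable.*

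We borrow two devices from the reduction in Mogensen (2023). A Boolean variable is represented by two nodes, $\chi$ and $\lambda$, and auxiliary $\nu$-nodes hide an edge from most separation statements. In that reduction, a truth assignment is a conditioning set. Here it is a member of the class, and the conditioning sets check the clauses.

*Proof.* Membership of a given DAG can be checked in polynomial time, which gives the upper bounds.

Let $F$ be a 3CNF formula. Add one new variable, as a positive literal, to every clause. Following Tovey (1984), give each occurrence of a variable its own copy, and tie the copies of a variable together by a cycle of implications. We obtain a formula $H$ with variables $x_i$ and clauses $K_j$. Each clause has at most four literals, on distinct variables, and each variable occurs in at most three clauses. Let $x_1$ be a copy of the new variable. The all-ones assignment satisfies $H$, and $H$ has a satisfying assignment with $x_1=0$ if and only if $F$ is satisfiable.

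*The graphs.* For each variable $x_i$, we use a node $b_i$ and two *literal nodes* $\chi_i$ and $\lambda_i$, which we identify with $x_i$ and $\neg x_i$. For each literal node $\ell$, we use nodes $s_\ell$ and $\nu_\ell$. For each clause $K_j$, we use nodes $t_j$ and $h_j$. Given an assignment $x$, the DAG $\mathcal D_x$ has the following edges:

- $s_\ell\to\ell$ and $s_\ell\to\nu_\ell$ for every literal $\ell$;
- $t_j\to\ell$ and $t_j\to\nu_\ell$ for every $\ell\in K_j$;
- $\nu_{\chi_i}\to b_i$ and $\nu_{\lambda_i}\to b_i$ for every $i$;
- $h_j\to b_i$ whenever $x_i$ occurs in $K_j$;
- for every $i$, the *selected edge* $\ell\to b_i$, where $\ell\in\{\chi_i,\lambda_i\}$ is true under $x$.

Let

$$B_i=\{b_i,\chi_i,\lambda_i,s_{\chi_i},s_{\lambda_i},\nu_{\chi_i},\nu_{\lambda_i}\}\cup\{t_j,h_j: x_i\text{ occurs in }K_j\},$$

and let $U_j$ be the union of the sets $B_i$ such that $x_i$ occurs in $K_j$. Then $|B_i|\leq13$ and $|U_j|\leq52$. The collection $\mathcal C$ consists of $\emptyset$ and the sets

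$$C_i^{1}=B_i\setminus\{\chi_i,\lambda_i\},\qquad C_j^{2}=U_j\setminus\{t_j,h_j\},\qquad C_j^{3}=U_j\setminus(\{t_j,h_j\}\cup K_j).$$

*All satisfying assignments give the same class.* Let $x$ satisfy $H$ and let $C\in\mathcal C$.

Suppose first that $b_i\notin C$. Then $C$ contains no literal, $s$-, or $\nu$-node of the variable $x_i$. The sink $b_i$ can only be an endpoint of an open walk. Consider an open walk with distinct endpoints whose last edge is the selected edge $\ell\to b_i$. If the walk starts at $\ell$, we can use $\ell\leftarrow s_\ell\to\nu_\ell\to b_i$ instead. Otherwise, it enters $\ell$ from a parent, and we can replace $\ell$ by $\nu_\ell$. The selected edges with $b_i\notin C$ therefore have no effect on $\sim_C$. This settles the case $C=\emptyset$.

Every other $C\in\mathcal C$ was defined in the form $U\setminus A$, where $U$ is ancestral and contains the children of the nodes in $A$. An open walk which starts in $A$ can therefore only move to another node of $A$, either directly or through a single collider in $C$. Hence no node of $A$ is connected to a node outside $A$, and open walks between nodes outside $A$ avoid $A$. A selected edge with $b_i\in C$ has its tail in $A$ or in $C$, so it does not occur on these walks.

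It remains to consider pairs within $A$. The nodes $\chi_i$ and $\lambda_i$ are nonadjacent and have no common child, and the same holds for $t_j$ and $h_j$. Given $C_j^3$, all nodes of $A$ are connected with each other. This follows from the edges out of $t_j$ and the walk $t_j\to\ell\to b_i\leftarrow h_j$, where $\ell$ is a true literal of $K_j$.

Thus $\sim_C$ does not depend on $x$, and

$$\chi_i\not\sim_{C_i^1}\lambda_i,\qquad t_j\not\sim_{C_j^2}h_j,\qquad t_j\sim_{C_j^3}h_j.\tag{2}$$

Let $\mathcal D$ be the graph of the all-ones assignment.

*Every member gives a satisfying assignment.* Let $\mathcal E\in[\mathcal D]_{\mathcal C}$. Let $\rho(\gamma)$ be the set of $s$-, $t$-, and $h$-nodes in $N_\emptyset(\gamma)$. These are the parentless ancestors of $\gamma$ in $\mathcal D$. If $\gamma\to\delta$ is in $\mathcal E$, then appending this edge to open walks shows that $\rho(\gamma)\subseteq\rho(\delta)$. It follows that in $\mathcal E$ all parents of $b_i$ are in $B_i$, the node $h_j$ has no parents, and every child of $h_j$ is a node $b_i$ such that $x_i$ occurs in $K_j$.

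Let $T$ be the set of literal nodes which in $\mathcal E$ are parents of the $b$-node of their variable. By the first statement in (2), $T$ does not contain both $\chi_i$ and $\lambda_i$.

Consider a walk in $\mathcal E$ from $h_j$ to $t_j$ which is open given $C_j^3$. After its last visit to $h_j$, it continues as $h_j\to b_i\leftarrow\gamma$ with $\gamma\in B_i\setminus C_j^3$ and $\gamma\neq h_j$. The second statement in (2) rules out $\gamma=t_j$. Therefore $\gamma\in K_j\cap T$. So $T$ meets every clause, and any assignment which makes the literals of $T$ true satisfies $H$.

*Conclusion.* If $F$ is unsatisfiable, then $T$ must contain $\chi_1$. Every member then contains $\chi_1\to b_1$, and no member contains $\lambda_1\to b_1$. If $F$ is satisfiable, then some $\mathcal D_x$ with $x_1=0$ is a member. It contains $\lambda_1\to b_1$, and $\chi_1$ is a sink in it. Finally, $b_1$ is inseparable from both of its literal nodes, as the walks $\ell\leftarrow s_\ell\to\nu_\ell\to b_1$ show. ∎

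### 3.1 Implications of the hardness result

The essential graph of the class in the proof tells us whether $F$ is satisfiable. The independence queries can be answered from $\mathcal D$ in polynomial time. Unless P = NP, no polynomial-time learning algorithm is therefore complete for all collections containing $\emptyset$, and bounding the size of the sets does not help. What the collection in the proof lacks is closure under subsets.

## 4 Maximal elements under hereditary weak equivalences

From now on, $\mathcal C$ is hereditary and we fix a class $[\mathcal D]_{\mathcal C}$. For $C\in\mathcal C$, the sets $N_C(\alpha)$ are the same in all members.

### 4.1 Graphs with a common order

**Lemma 4.1.** *Let $\beta$ be a sink of a DAG, let $C\subseteq V\setminus\{\beta\}$, and let $\gamma,\delta\neq\beta$.*

1. *Deleting $\beta$ does not affect whether $\gamma\sim_C\delta$.*
2. *We have $\gamma\sim_C\beta$ if and only if $\gamma\in N_C(\mathrm{pa}(\beta))$.*
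3. *We have $\gamma\sim_{C\cup\{\beta\}}\delta$ if and only if $\gamma\sim_C\delta$, or both $\gamma\sim_C\beta$ and $\delta\sim_C\beta$.*

*Proof.* Every inner occurrence of a sink is a collider, which gives the first claim. For the second, remove or append the last edge of the walk. For the third, an open walk either avoids $\beta$ or can be cut at its first and last visits to $\beta$. Conversely, two walks ending at $\beta$ can be joined there in a collider. ∎

By the first claim, if $W$ is an initial segment of a topological order and $C\subseteq W$, then $\sim_C$ on $W$ can be computed in the subgraph induced by $W$. The next lemma shows that membership can be checked one node at a time.

**Lemma 4.2.** *Let $\mathcal E$ be a member and let $\mathcal E'$ be a DAG which has a topological order in common with $\mathcal E$. Let $W_\beta$ be the set of nodes before $\beta$. Then $\mathcal E'$ is a member if and only if*

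$$N_C(\mathrm{pa}_{\mathcal E'}(\beta))\cap W_\beta=N_C(\mathrm{pa}_{\mathcal E}(\beta))\cap W_\beta\tag{3}$$

*for all $\beta$ and all $C\in\mathcal C$ with $C\subseteq W_\beta$, where $N_C$ is computed in $\mathcal E$.*

*Proof.* If $\mathcal E'$ is a member, then both sides of (3) equal $N_C(\beta)\cap W_\beta$ by Lemma 4.1.

For the converse, we use induction along the order. Assume that the subgraphs induced by $W_\beta$ agree for all conditioning sets in $\mathcal C$ contained in $W_\beta$. By (3) and the first two claims of Lemma 4.1, the subgraphs induced by $W_\beta\cup\{\beta\}$ also agree for these sets. If $\beta\in C\in\mathcal C$ and $C\subseteq W_\beta\cup\{\beta\}$, then $C\setminus\{\beta\}\in\mathcal C$, and the third claim gives agreement for $C$. ∎

### 4.2 $C$-potential parents

The following is an analogue of the first two conditions defining a $C$-potential parent in Mogensen (2023), which in turn refine conditions of Mogensen and Hansen (2020).

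**Definition 4.3 ($C$-potential parent).** Let $\alpha\neq\beta$. We say that $\alpha$ is a *$C$-potential parent* of $\beta$ if $\beta\in C$ or $N_C(\alpha)\subseteq N_C(\beta)$. We write $\alpha\rightsquigarrow\beta$ if this holds for every $C\in\mathcal C$.

The relation $\rightsquigarrow$ depends only on the class. If $\alpha\rightsquigarrow\beta$, then $\alpha$ and $\beta$ are inseparable, since $\alpha\in N_C(\alpha)$ whenever $\alpha\notin C$.

**Lemma 4.4.** *Let $\mathcal E$ be a member and let $\alpha\neq\beta$.*

*(a) If $\alpha\to\beta$ is in $\mathcal E$, then $\alpha\rightsquigarrow\beta$.*

*(b) If $\alpha\in\mathrm{an}_{\mathcal E}(\beta)$ and the two nodes are inseparable, then $\alpha\rightsquigarrow\beta$.*

*(c) Let $W$ be an ancestral set of $\mathcal E$ which contains $\alpha$ and $\mathrm{pa}_{\mathcal E}(\beta)$, but not $\beta$. If $N_C(\alpha)\subseteq N_C(\beta)$ for all $C\in\mathcal C$ with $C\subseteq W$, then $\mathcal E+(\alpha\to\beta)$ is a member. In particular, it is a member if $\alpha\rightsquigarrow\beta$ and $\alpha\notin\mathrm{de}_{\mathcal E}(\beta)$.*

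*(d) If $\mathrm{pa}_{\mathcal E}(\alpha)\notin\mathcal C$, then $N_C(\alpha)\subseteq N_C(\mathrm{pa}_{\mathcal E}(\alpha))$ for all $C\in\mathcal C$.*

*Proof.* (a) Append the edge to an open walk ending at $\alpha$.

(b) Let $C\in\mathcal C$, $\beta\notin C$, and $\gamma\sim_C\alpha$. Take a directed path from $\alpha$ to $\beta$. If it avoids $C$, append it to the walk from $\gamma$ to $\alpha$. Otherwise, let $\delta$ be its first node in $C$. We join the walk from $\gamma$ to $\alpha$, the walk $\alpha\to\dots\to\delta\leftarrow\dots\leftarrow\alpha$, and an open walk from $\alpha$ to $\beta$, which exists by inseparability. The node $\alpha$ is a noncollider at both junctions, so $\gamma\sim_C\beta$.

(c) Take a topological order which begins with $W$, followed by $\beta$. It is also a topological order of the larger graph, and (3) holds by Lemma 4.1. For the last statement, use $W=V\setminus\mathrm{de}_{\mathcal E}(\beta)$.

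(d) As $\mathcal C$ is hereditary, $\alpha$ has a parent $\delta\notin C$. If an open walk ends by entering $\alpha$ from a parent, we remove its last edge. Otherwise, we extend it by $\alpha\leftarrow\delta$. ∎

### 4.3 Markov equivalence of the maximal elements

A member is *maximal* if it is not a proper subgraph of another member. For $\mathcal C_k$, the fact that the maximal members form a Markov equivalence class is due to Wienöbst and Liśkiewicz (2020), whose algorithm also begins by computing the relation $\rightsquigarrow$. We give a short proof for all hereditary collections.

**Theorem 4.5.** *The maximal members form one Markov equivalence class. In each of them, $\alpha$ and $\beta$ are adjacent if and only if $\alpha\rightsquigarrow\beta$ or $\beta\rightsquigarrow\alpha$. Two nonadjacent nodes $\alpha,\beta$ and a common neighbor $\gamma$ form a v-structure if and only if neither $\gamma\rightsquigarrow\alpha$ nor $\gamma\rightsquigarrow\beta$.*

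*Proof.* Let $\mathcal M$ be maximal. Lemma 4.4(c) gives

$$\alpha\rightsquigarrow\beta\ \text{ and }\ \alpha\notin\mathrm{de}_{\mathcal M}(\beta)\quad\Longrightarrow\quad\alpha\to\beta\text{ is in }\mathcal M.\tag{4}$$

If $\alpha\rightsquigarrow\beta$ and $\alpha\in\mathrm{de}_{\mathcal M}(\beta)$, then $\beta\rightsquigarrow\alpha$ by Lemma 4.4(b), and $\beta\to\alpha$ is in $\mathcal M$ by (4). Together with Lemma 4.4(a), this proves the claim on adjacencies.

If neither $\gamma\rightsquigarrow\alpha$ nor $\gamma\rightsquigarrow\beta$, then both edges point to $\gamma$ by Lemma 4.4(a). Conversely, let $\alpha\to\gamma\leftarrow\beta$ be a v-structure and suppose that $\gamma\rightsquigarrow\alpha$. Let $C\in\mathcal C$, $\alpha\notin C$, and $\delta\sim_C\beta$. If $\gamma\notin C$, then $\delta\in N_C(\gamma)\subseteq N_C(\alpha)$. If $\gamma\in C$, we append $\beta\to\gamma\leftarrow\alpha$ and again obtain $\delta\sim_C\alpha$. Hence $\beta\rightsquigarrow\alpha$, which contradicts nonadjacency. The case $\gamma\rightsquigarrow\beta$ is symmetric.

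By (M1), all maximal members are Markov equivalent. A DAG which is Markov equivalent with them is a member with the same number of edges, and it is therefore maximal. ∎

We let $\mathcal N$ denote the CPDAG of the maximal members.

## 5 Least ancestor relations

Every member is a subgraph of a maximal one. Example 2.4 shows that the members contained in a maximal member need not have a least element. We now show that their ancestor relations do.

**Definition 5.1 (Loose and firm edges).** An edge $\alpha\to\beta$ of a maximal member $\mathcal M$ is *loose* if

$$\mathrm{pa}_{\mathcal M}(\alpha)\notin\mathcal C\quad\text{and}\quad\mathrm{pa}_{\mathcal M}(\alpha)\subseteq\mathrm{pa}_{\mathcal M}(\beta).$$

Otherwise, it is *firm*. We let $L(\mathcal M)$ denote the subgraph consisting of the firm edges.

For $\mathcal C_k$, an edge is loose if its tail has more than $k$ parents and all of them are also parents of its head.

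**Theorem 5.2.** *Let $\mathcal M$ be a maximal member. Then $L(\mathcal M)$ is a member. If $\mathcal E\subseteq\mathcal M$ is any member, then $\mathrm{an}_{L(\mathcal M)}(\beta)\subseteq\mathrm{an}_{\mathcal E}(\beta)$ for all $\beta$.*

*Proof.* We verify (3) for $\mathcal M$ and $L(\mathcal M)$. Let $C\in\mathcal C$ and $\gamma\in N_C(\mathrm{pa}_{\mathcal M}(\beta))$. Among the parents of $\beta$ which are connected to $\gamma$ given $C$, let $\alpha$ be the first in a topological order. Suppose that $\alpha\to\beta$ is loose. By Lemma 4.4(d), $\gamma$ is then connected to a parent of $\alpha$. This node is an earlier parent of $\beta$, which is a contradiction. So $\alpha\to\beta$ is firm, and (3) holds.

For the second claim, let $\alpha\to\beta$ be an edge of $\mathcal M$ such that $\alpha\notin\mathrm{an}_{\mathcal E}(\beta)$. It suffices to show that this edge is loose.

The set $C=\mathrm{pa}_{\mathcal M}(\alpha)$ contains $\mathrm{pa}_{\mathcal E}(\alpha)$, and it contains neither $\alpha$ nor $\beta$. No node of $C\cup\{\beta\}$ is a descendant of $\alpha$ in $\mathcal E$. By (1), $C$ separates $\alpha$ and $\beta$ in $\mathcal E$. These nodes are inseparable, so $\mathrm{pa}_{\mathcal M}(\alpha)\notin\mathcal C$.

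Now let $\gamma\in\mathrm{pa}_{\mathcal M}(\alpha)$, and define

$$W=\bigl(\mathrm{an}_{\mathcal E}(\gamma)\cup\mathrm{an}_{\mathcal E}(\beta)\bigr)\setminus\{\beta\}.$$

Since $\gamma\to\alpha\to\beta$ is in $\mathcal M$, neither $\alpha$ nor $\beta$ is an ancestor of $\gamma$ in $\mathcal E$. The set $W$ is therefore ancestral in $\mathcal E$. It contains $\gamma$ and $\mathrm{pa}_{\mathcal E}(\beta)$, and it contains neither $\alpha$ nor $\beta$. For $C\in\mathcal C$ with $C\subseteq W$, Lemma 4.4(a), applied to $\mathcal M$, gives

$$N_C(\gamma)\subseteq N_C(\alpha)\subseteq N_C(\beta).$$

By Lemma 4.4(c), $\mathcal E+(\gamma\to\beta)$ is a member, and so $\gamma\rightsquigarrow\beta$. By (4), $\gamma\to\beta$ is in $\mathcal M$. Hence $\mathrm{pa}_{\mathcal M}(\alpha)\subseteq\mathrm{pa}_{\mathcal M}(\beta)$, and the edge is loose. ∎

**Corollary 5.3.** *The ancestor relations of the members are exactly those of the DAGs $\mathcal E$ such that $L(\mathcal M)\subseteq\mathcal E\subseteq\mathcal M$ for some maximal member $\mathcal M$.*

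*Proof.* These DAGs are members by Proposition 2.2. Conversely, adding the firm edges of $\mathcal M$ to a member contained in $\mathcal M$ does not change its ancestor relation. ∎

**Example 5.4.** In Example 2.4, the edges out of $1$, $2$, and $3$ are firm for every $k$. The edge $4\to5$ is loose for $k\leq1$ and firm for $k\geq2$, which explains the difference between the two classes. A firm edge need not be in every member. For $k=1$, one can remove $1\to5$, but the path $1\to4\to5$ must then remain.

## 6 Representation of weak equivalence classes

A class may have exponentially many maximal members. In this section, we show that it is enough to inspect at most $n+1$ of them for each node.

### 6.1 Moving between maximal elements

**Lemma 6.1.** *Let $\mathcal M$ and $\mathcal M'$ be maximal members such that $\mathrm{pa}_{\mathcal M}(\alpha)\subseteq\mathrm{pa}_{\mathcal M'}(\alpha)$. Then:*

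*(a) $\mathrm{de}_{L(\mathcal M')}(\alpha)\subseteq\mathrm{de}_{L(\mathcal M)}(\alpha)$.*

*(b) $\mathrm{de}_{\mathcal M'}(\alpha)\subseteq\mathrm{de}_{\mathcal M}(\alpha)$.*

*(c) If $e$ is an edge of $\mathcal M$ into $\alpha$ and $\mathcal M-e$ is a member, then $\mathcal M'-e$ is a member.*

*Proof.* By (M2), we can pass from $\mathcal M$ to $\mathcal M'$ by reversing covered edges, none of which points to $\alpha$ before its reversal. All intermediate graphs are maximal members. We may therefore assume that $\mathcal M'$ is obtained by reversing a single covered edge $\gamma\to\delta$, where $\delta\neq\alpha$. Let $P=\mathrm{pa}_{\mathcal M}(\gamma)$, so that $\mathrm{pa}_{\mathcal M}(\delta)=P\cup\{\gamma\}$.

(a) Let $R=\mathrm{de}_{L(\mathcal M)}(\alpha)$. Obtain $\mathcal E$ from $\mathcal M$ by removing all edges from $R$ to $V\setminus R$. These edges are loose, so $\mathcal E$ is a member by Theorem 5.2 and Proposition 2.2.

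We first show that $\delta\in R$ implies $\gamma\in R$. Since $\delta\neq\alpha$, there is a firm edge $\varepsilon\to\delta$ with $\varepsilon\in R$. If $\varepsilon=\gamma$, we are done. Otherwise $\varepsilon\in P$, and $\varepsilon\to\gamma$ is firm because $\mathrm{pa}_{\mathcal M}(\gamma)\subseteq\mathrm{pa}_{\mathcal M}(\delta)$.

Two cases remain. If $\gamma\in R$ and $\delta\notin R$, then $\gamma\to\delta$ is not in $\mathcal E$, and we let $\mathcal E'=\mathcal E$. If both nodes are in $R$, or both are outside $R$, then $\gamma\to\delta$ is covered in $\mathcal E$, and we obtain $\mathcal E'$ by reversing it. In each case, $\mathcal E'\subseteq\mathcal M'$ is a member in which no edge leaves $R$. Theorem 5.2 gives

$$\mathrm{de}_{L(\mathcal M')}(\alpha)\subseteq\mathrm{de}_{\mathcal E'}(\alpha)\subseteq R.$$

(b) Apply (a) with the collection of all subsets of $V$. For this collection, $\mathcal M$ and $\mathcal M'$ are maximal members of the same class and all edges are firm.

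(c) If $\gamma\neq\alpha$, then $\gamma\to\delta$ is covered in $\mathcal M-e$, and reversing it gives $\mathcal M'-e$.

Assume that $\gamma=\alpha$, and let $e$ be the edge $\varepsilon\to\alpha$. By (1), the set $P\setminus\{\varepsilon\}$ separates $\alpha$ and $\varepsilon$ in the member $\mathcal M-e$. These nodes are inseparable, so $P\setminus\{\varepsilon\}\notin\mathcal C$, and hence $P\notin\mathcal C$. The edge $f=(\alpha\to\delta)$ is therefore loose, and $\mathcal M-f$ is a member. The edges $e$ and $f$ have different heads, so Lemma 4.2 shows that $\mathcal M-e-f$ is a member. The claim follows from $\mathcal M-e-f\subseteq\mathcal M'-e\subseteq\mathcal M'$ and Proposition 2.2. ∎

### 6.2 The essential graph

Let $\mathcal Q(\alpha)$ be the set of maximal cliques of the chain component of $\alpha$ in $\mathcal N$ which contain $\alpha$. By (M3) and (M4), we can choose maximal members $\mathcal M_\alpha$ and $\mathcal M_{\alpha,Q}$, for $Q\in\mathcal Q(\alpha)$, in which $\alpha$ has the parent sets

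$$\mathrm{pa}_{\mathcal N}(\alpha)\quad\text{and}\quad\mathrm{pa}_{\mathcal N}(\alpha)\cup(Q\setminus\{\alpha\}),$$

respectively. In any maximal member $\mathcal M$, the node $\alpha$ and its parents within its chain component form a clique. Hence there is a $Q\in\mathcal Q(\alpha)$ such that

$$\mathrm{pa}_{\mathcal M_\alpha}(\alpha)\subseteq\mathrm{pa}_{\mathcal M}(\alpha)\subseteq\mathrm{pa}_{\mathcal M_{\alpha,Q}}(\alpha).\tag{5}$$

Local parent sets and maximal cliques have been used in a similar way for ordinary Markov equivalence (Maathuis et al., 2009; Fang et al., 2022).

**Theorem 6.2.** *Let $\alpha\neq\beta$.*

*(a) The node $\alpha$ is an ancestor of $\beta$ in some member if and only if it is so in $\mathcal M_\alpha$.*

*(b) The node $\alpha$ is an ancestor of $\beta$ in every member if and only if it is so in $L(\mathcal M_{\alpha,Q})$ for every $Q\in\mathcal Q(\alpha)$.*

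*(c) There is a member in which neither node is an ancestor of the other if and only if one of the following holds:*

- *(c1) the nodes are in different chain components, and each of the statements $\alpha\in\mathrm{an}(\beta)$ and $\beta\in\mathrm{an}(\alpha)$ fails in some member;*
- *(c2) the nodes are in the same chain component and are nonadjacent in $\mathcal N$;*
- *(c3) there is a $Q\in\mathcal Q(\alpha)$ such that $\beta\in Q$ and $\mathrm{pa}_{\mathcal N}(\alpha)\cup(Q\setminus\{\alpha,\beta\})\notin\mathcal C$.*

*(d) The edge $\alpha\to\beta$ is in some member if and only if $\mathcal N$ contains $\alpha\to\beta$ or $\alpha-\beta$. Two nodes which are adjacent in $\mathcal N$ are nonadjacent in some member if and only if removing their edge from one of the graphs $\mathcal M_{\alpha,Q}$, $Q\in\mathcal Q(\alpha)$, or $\mathcal M_{\beta,Q}$, $Q\in\mathcal Q(\beta)$, gives a member.*

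*Proof.* (a) Every member is contained in a maximal one, and the claim follows from (5) and Lemma 6.1(b).

(b) The condition is necessary because the graphs $L(\mathcal M_{\alpha,Q})$ are members. Conversely, let $\mathcal E$ be a member, let $\mathcal M\supseteq\mathcal E$ be maximal, and choose $Q$ as in (5). Lemma 6.1(a) and Theorem 5.2 give

$$\beta\in\mathrm{de}_{L(\mathcal M_{\alpha,Q})}(\alpha)\subseteq\mathrm{de}_{L(\mathcal M)}(\alpha)\subseteq\mathrm{de}_{\mathcal E}(\alpha).$$

(c) Assume first that the nodes are in different chain components. By (M3), at least one of the two ancestor statements fails in all maximal members, and hence in all members. This gives the criterion (c1).

Assume next that they are nonadjacent nodes of the same component. A minimal set $S$ separating them in this component is a clique. Choose a maximal member in which $S$ comes first in the component. A directed path between $\alpha$ and $\beta$ would stay in the component and enter $S$ from outside, which is impossible. So the required member always exists.

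Finally, assume that $\alpha-\beta$ is in $\mathcal N$. If (c3) holds, choose a maximal member $\mathcal M$ in which the component begins with $Q\setminus\{\alpha,\beta\}$, followed by $\alpha$ and then $\beta$. The edge $\alpha\to\beta$ is loose, and removing it gives a member in which the two nodes have the same parents. Neither is then an ancestor of the other.

Conversely, suppose that neither is an ancestor of the other in a member $\mathcal E$, and let $\mathcal M\supseteq\mathcal E$ be maximal. Condition (c3) is symmetric in the two nodes, so we may assume that $\alpha\to\beta$ is in $\mathcal M$. This edge is loose by Theorem 5.2. The parents of $\alpha$ within the component are therefore adjacent to $\beta$, and together with $\alpha$ and $\beta$ they form a clique. Let $Q$ be a maximal clique containing it. The set in (c3) contains $\mathrm{pa}_{\mathcal M}(\alpha)$, which is not in $\mathcal C$, so (c3) holds.

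(d) The first claim follows from Theorem 4.5. For the second, let $\mathcal E$ be a member in which the nodes are nonadjacent, and let $\mathcal M\supseteq\mathcal E$ be maximal. We may assume that their edge $e$ in $\mathcal M$ points to $\beta$. Then $\mathcal M-e$ is a member by Proposition 2.2. By (5) and Lemma 6.1(c), so is $\mathcal M_{\beta,Q}-e$ for some $Q\in\mathcal Q(\beta)$. The converse is immediate. ∎

**Corollary 6.3 (Essential graph).** *The types that occur for an inseparable pair $\alpha,\beta$ are as follows.*

| Edge in $\mathcal N$ | Types that always occur | Further type |
|---|---|---|
| none | $\alpha\leftrightarrow\beta$ | none |
| $\alpha\to\beta$ | $\alpha\to\beta$ | $\alpha\leftrightarrow\beta$, exactly if some $L(\mathcal M_{\alpha,Q})$ has no directed path from $\alpha$ to $\beta$ |
| $\alpha-\beta$ | $\alpha\to\beta$ and $\alpha\leftarrow\beta$ | $\alpha\leftrightarrow\beta$, exactly if (c3) holds |

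*Proof.* If one node is an ancestor of the other in some member, then they are adjacent in $\mathcal N$ by Lemma 4.4(b) and Theorem 4.5. This gives the first row. The other rows follow from Theorem 6.2. ∎

For $\mathcal C_k$, condition (c3) says that the edge lies in a clique $Q$ of the chain component with $|\mathrm{pa}_{\mathcal N}(\alpha)|+|Q|\geq k+3$.

## 7 Algorithms for weak equivalence

When a DAG is given, the above computations do not require us to enumerate conditioning sets. This follows from a graphical description of maximality.

**Proposition 7.1.** *A member $\mathcal E$ is maximal if and only if no distinct, nonadjacent nodes $\alpha,\beta$ satisfy one of the following:*

- *(R1) $\alpha\in\mathrm{an}_{\mathcal E}(\beta)$, and $\alpha$ and $\beta$ are inseparable;*
- *(R2) $\mathrm{pa}_{\mathcal E}(\alpha)\notin\mathcal C$ and $\mathrm{pa}_{\mathcal E}(\alpha)\subseteq\mathrm{pa}_{\mathcal E}(\beta)$.*

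*If they do, then $\mathcal E+(\alpha\to\beta)$ is a member.*

*Proof.* Each condition implies $\alpha\notin\mathrm{de}_{\mathcal E}(\beta)$. Each also implies $\alpha\rightsquigarrow\beta$, by Lemma 4.4(b) for (R1) and by Lemma 4.4(a) and (d) for (R2). The edge can therefore be added by Lemma 4.4(c).

Conversely, let $\mathcal E\subsetneq\mathcal M$ with $\mathcal M$ maximal. Among the edges of $\mathcal M$ which are not in $\mathcal E$, choose $\alpha\to\beta$ such that $\alpha$ is first in a topological order of $\mathcal M$. Its endpoints are inseparable. If $\alpha\in\mathrm{an}_{\mathcal E}(\beta)$, then (R1) holds. Otherwise, the edge is loose by Theorem 5.2. Every edge of $\mathcal M$ with its tail before $\alpha$ is in $\mathcal E$, so (R2) holds. ∎

**Corollary 7.2.** *Given a DAG and an integer $k$, one can compute the $k$-essential graph and decide all statements in Theorem 6.2 in time polynomial in $n$. The degree of the polynomial does not depend on $k$.*

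*Proof.* A $d$-separating set of minimum size can be found in polynomial time, if one exists (Acid and de Campos, 1996; Tian et al., 1998). We can therefore decide inseparability, and repeated use of Proposition 7.1 gives a maximal member. By Theorem 4.5, two DAGs are $\mathcal C_k$-equivalent if and only if the maximal members obtained from them are Markov equivalent. This provides the membership test in Theorem 6.2(d). The remaining criteria only involve $O(n^2)$ DAGs, which can be constructed using (M3) and (M4). ∎

For local independence graphs, the corresponding equivalence problem is coNP-complete when $k$ is part of the input, since it includes Markov equivalence (Mogensen, 2023).

## 8 Learning

We now assume that the DAG is unknown. An oracle tells us, for $C\in\mathcal C$ and distinct $\alpha,\beta\notin C$, whether $\alpha\sim_C\beta$. Conditional independence provides such an oracle if the distribution is Markov with respect to the DAG and faithful to it for conditioning sets in $\mathcal C$. We use the following algorithm.

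1. Query the oracle for every $C\in\mathcal C$ and every pair of nodes outside $C$. Compute the inseparable pairs and the relation $\rightsquigarrow$.
2. Find the adjacencies and v-structures in Theorem 4.5, and compute $\mathcal N$.
3. Construct the graphs $\mathcal M_\alpha$, $\mathcal M_{\alpha,Q}$, and $L(\mathcal M_{\alpha,Q})$.
4. Output the essential graph from Corollary 6.3 and the answers given by Theorem 6.2.

**Theorem 8.1.** *For every hereditary $\mathcal C$, the algorithm outputs the essential graph of the class of the true DAG. For every pair of nodes, it also determines which ancestor relations and which edges occur in some member, and which occur in all members. It uses at most $n^2|\mathcal C|$ queries and time polynomial in $n$ and $|\mathcal C|$. For $\mathcal C_k$, the running time is $O(n^{k+3})$ plus a polynomial in $n$ which does not depend on $k$.*

*Proof.* Correctness follows from Theorems 4.5 and 6.2 and Corollary 6.3. Note that an edge $\alpha\to\beta$ is in all members exactly when it is directed in $\mathcal N$ and its endpoints are adjacent in all members.

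Step 1 takes time $O(n^3|\mathcal C|)$. Steps 2 and 3 are polynomial by (M3) and (M4). Membership in Step 4 is tested by comparing $d$-separations with the stored answers. For $\mathcal C_k$, we use Corollary 7.2 instead. ∎

The output cannot be improved using the same tests. Every alternative which it leaves open is realized by a DAG giving the same oracle answers.

## 9 Discussion

Restricting the conditioning sets enlarges the equivalence class of a DAG, but for hereditary collections the class remains easy to describe. Its maximal members form a Markov equivalence class. Below each of them, the firm edges carry exactly the ancestor relations that cannot be avoided. This gives a complete method for learning from tests of bounded order. The theory differs from that of local independence graphs, where every homogeneous weak equivalence class has a greatest element (Mogensen, 2023). For DAGs, general collections lead to hard problems.

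We have assumed that all variables are observed and that the test results are correct. The constant $52$ in Theorem 3.3 has not been optimized. Our algorithm answers questions about one pair of nodes at a time. Corollary 5.3 describes the possible ancestor relations jointly, and it may be a useful starting point for including background knowledge.
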